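\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace{.1in}{\bf QED}}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\RR{{\mathbb R}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\Fix{\mathsf{Fix}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}
\title{Symmetric Self-Interacting Diffusions:\\ A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_t$ be the normalized occupation measure of a self-interacting diffusion on a compact Riemannian manifold. Bena\"{\i}m and Raimond proved that, for a symmetric potential, $\mu_t$ almost surely approaches the critical set of a free energy $J$. We give a two-page proof of their theorem, by differentiating $J$ along the time average of the Gibbs densities that the process generates. No limiting flow, chain recurrence or Sard theorem is needed. The same estimates give short proofs of their two companion results: every sink is selected with positive probability, and saddles are avoided. For saddles we remove an assumption on the potential.
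\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a smooth Riemannian manifold, compact, connected and without boundary, and let $\lambda$ be its normalized volume. Given a {\em potential} $V : M\times M\to\RR$ and a finite signed measure $\mu$, write $V\mu(x)=\int V(x,y)\mu(dy)$. The {\em self-interacting diffusion} with potential $V$ solves
\begin{equation}\label{eq:sde}
dX_t=\sum_{i=1}^m F_i(X_t)\circ dB^i_t-\frac12\nabla(V\mu_t)(X_t)\,dt,
\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds,
\end{equation}
with $X_0=x_0\in M$. Here $B$ is a Brownian motion in $\RR^m$, and the smooth vector fields $F_i$ satisfy $\sum_iF_i^2=\Delta$. This process was constructed by Bena\"{\i}m, Ledoux and Raimond (2002), cited below as (BLR). Our subject is the main theorem of Bena\"{\i}m and Raimond (2005), cited below as (BR):
\begin{quote}
{\em If $V$ is symmetric then, almost surely, all limit points of $\{\mu_t\}$ are critical points of the free energy.}
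\end{quote}

The free energy $J$ contains an entropy term, so it cannot be evaluated at a singular measure such as $\mu_t$. The proof in (BR) therefore works on the limit set. It relies on
\begin{description}
\item[(i)] the limit set theorem of (BLR), by which this set is attractor free for a deterministic flow on measures;
\item[(ii)] a conjugacy with a second flow, on densities, along which $J$ decreases;
\item[(iii)] a criterion of Bena\"{\i}m (1999) for attractor free sets, whose hypothesis is checked with the infinite-dimensional Sard theorem of Tromba (1977).
\end{description}
Kurtzmann (2010) extends the result to $\RR^d$, again through attractor free sets. More direct arguments are known under convexity assumptions. The closest to ours is that of Kleptsyn and Kurtzmann (2012), who smooth the occupation measure at an earlier time, follow the free energy along a deterministic Euler scheme started there, and compare the scheme with the process. Holbach and Raimond (2023) use a finite-dimensional Lyapounov argument for certain potentials of finite rank.

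The present proof uses none of (i)--(iii). In the definition of $\mu_t$ we replace $\delta_{X_s}$ by the Gibbs density of the current potential $V\mu_s$. The resulting density $f_t$ has two properties:
\begin{description}
\item[(a)] the increase of $J(f_t)$ is controlled by the {\em square} of the error $\mu_t-f_t\lambda$, integrated against $dt/t$;
\item[(b)] on each test function, this error has mean square $O(1/t)$.
\end{description}
So the total dissipation of free energy is finite, and the theorem follows.

The ingredients have a history. That $J$ decreases along the unperturbed dynamics is shown in (BR); see also Chen, Ren and Wang (2022). The Poisson equation method behind (b) is that of M\'etivier and Priouret (1987) and of (BLR); we prove what we need from scratch. Descent with summable errors is a standard argument for gradient algorithms (Bertsekas and Tsitsiklis, 2000). Our contribution is the choice of $f_t$, which makes that argument apply to (\ref{eq:sde}).

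Section \ref{sec:hypo} states the results and Section \ref{sec:review} recalls two textbook facts. Section \ref{sec:main} contains the whole proof of the main theorem. Sections \ref{sec:sinks} and \ref{sec:saddles} are complements, which apply the same estimates to sinks and saddles.

\section{Hypotheses and main results}\label{sec:hypo}

\begin{hypothesis}[Standing assumption]
$V(x,y)=V(y,x)$, and the map $y\mapsto V_y=V(\cdot,y)$ is continuous from $M$ to $C^2(M)$.
\end{hypothesis}
This covers every symmetric $C^2$ potential, hence the $C^3$ potentials of (BR).

\paragraph{Notation.}
The set $\cP(M)$ of Borel probabilities carries the narrow topology, which is compact and metrizable. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\lambda)$, and $L^2_0$ for the functions of mean zero. We set $\mu\phi=\int\phi\,d\mu$ and $Vf=V(f\lambda)$. The filtration generated by $(X,B)$ is $(\cF_t)$, and a dot is a time derivative. The letters $c,C$ denote positive deterministic constants, which may change from line to line.

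\subsection{The convergence theorem}

The Gibbs density of $h\in C^0(M)$ and the map $\Pi:\cP(M)\to\cP(M)$ are
$$\xi(h)=\frac{e^{-h}}{\la e^{-h},1\ra},\qquad \Pi(\mu)=\xi(V\mu)\lambda .$$
By dominated convergence $\Pi$ is continuous. Let $\Fix(\Pi)$ be its set of fixed points, and let $L(\{\mu_t\})$ be the set of limit points of $\mu_t$ as $t\to\infty$.

\begin{theorem}\label{th:main}
Almost surely, $L(\{\mu_t\})$ is compact, connected and contained in $\Fix(\Pi)$. Moreover, for all $\phi\in C^1(M)$,
\begin{equation}\label{eq:quant}
\E\int_1^\infty\big(\mu_t\phi-\Pi(\mu_t)\phi\big)^2\,\frac{dt}{t}\le C\|\phi\|_{C^1}^2 .
\end{equation}
\end{theorem}
The first assertion is Theorem 2.4 of (BR).

\subsection{Sinks and saddles}

The {\em free energy} of a positive continuous probability density $f$ is
$$J(f)=\tfrac12\la Vf,f\ra+\la f,\log f\ra .$$
Since $V$ is symmetric, for continuous $v$ of mean zero we have
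\begin{equation}\label{eq:DJ}
DJ(f)v=\la Vf+\log f,v\ra,\qquad D^2J(f)(v,v)=\la Vv,v\ra+\la v,v/f\ra .
\end{equation}
Thus $f$ is a critical point of $J$ exactly when $f\lambda\in\Fix(\Pi)$.

Given $\mu^*=f^*\lambda\in\Fix(\Pi)$, put
$$\la v,w\ra_*=\la v,w/f^*\ra,\qquad \Gamma v=f^*\,(v-\la f^*,v\ra),\qquad S=Id+\Gamma V .$$
On $(L^2_0,\la\cdot,\cdot\ra_*)$ the operator $S$ is self-adjoint and represents $D^2J(f^*)$, and $S-Id$ is compact. We call $\mu^*$ {\em nondegenerate} if $S$ is invertible on $L^2_0$. It is then a {\em sink} if all eigenvalues of $S$ are positive, and a {\em saddle} if one is negative. Eigenvectors for eigenvalues other than $1$ are continuous, so these notions agree with those of (BR).

\begin{theorem}\label{th:sink}
If $\mu^*$ is a sink, then $\P[\mu_t\to\mu^*]>0$.
\end{theorem}

\begin{theorem}\label{th:saddle}
If $\mu^*$ is a saddle, then $\P[\mu_t\to\mu^*]=0$.
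\end{theorem}

Both results are due to (BR). There, the second requires the positive and negative parts of the operator $V$ to have continuous kernels. We do not need this assumption.

\begin{corollary}
If all fixed points of $\Pi$ are nondegenerate, then $\mu_t$ converges almost surely to a random sink, and each sink has positive probability.
\end{corollary}
\prf The map $f\mapsto f-\xi(Vf)$ on $1+L^2_0$ has derivative $S$ at $f^*$, and narrow convergence of fixed points implies $L^2$ convergence of their densities. So the compact set $\Fix(\Pi)$ is discrete, hence finite. Apply the three theorems. \qed

\medskip
The hypothesis of the corollary holds for generic $V$. This deterministic fact is Theorem 2.10 of (BR); we neither use nor reprove it.

\section{Review of two classical facts}\label{sec:review}

\paragraph{Schauder's theorem.}
The operator $\Delta-Id$ is an isomorphism between the H\"older spaces $C^{2,1/2}(M)$ and $C^{0,1/2}(M)$ (see Aubin, 1998, Chapters 3 and 4).

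\paragraph{It\^o's formula.}
For $h\in C^2(M)$ set
$$A_hu=\tfrac12(\Delta u-\nabla h\cdot\nabla u)=\tfrac12e^{h}\,\mathrm{div}(e^{-h}\nabla u).$$
If $(u_t)_{t\ge1}$ is an adapted process with $C^1$ paths in $C^2(M)$, then
\begin{equation}\label{eq:ito}
d\big(u_t(X_t)\big)=(\dot u_t+A_{V\mu_t}u_t)(X_t)\,dt+dN_t ,
\end{equation}
where the local martingale $N$ and its quadratic variation are
$$N_t=\sum_i\int_1^tF_iu_s(X_s)\,dB^i_s,\qquad [N]_t=\int_1^t|\nabla u_s(X_s)|^2ds .$$
The randomness of $u$ adds no term, because $u$ has finite variation in time: freeze $u$ at the left endpoints of a partition and let the mesh go to zero.

\section{Convergence toward the fixed points of $\Pi$}\label{sec:main}

This section proves Theorem \ref{th:main}. For $t>0$ define
$$h_t=V\mu_t,\qquad g_t=\xi(h_t),\qquad f_t=\frac1t\int_0^tg_s\,ds,\qquad \eps_t=\mu_t-f_t\lambda .$$
Then
\begin{equation}\label{eq:dots}
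t\dot h_t=V_{X_t}-h_t,\qquad t\dot f_t=g_t-f_t .
\end{equation}
The densities $g_t$ and $f_t$ take values in $[1/\kappa,\kappa]$, where $\kappa=e^{2\|V\|_\infty}$. The function $h_t$ stays in the closed convex hull $\cK$ of $\{V_y:y\in M\}$ in $C^2(M)$, which is compact.

\subsection{The free energy of $f_t$}

\begin{lemma}\label{lem:J}
Along every path,
$$t\,\frac{d}{dt}J(f_t)\le-\frac1{2\kappa}\|g_t-f_t\|^2+\frac\kappa2\|V\eps_t\|^2 .$$
\end{lemma}
\prf The function $Vf_t=h_t-V\eps_t$ differs from $-\log g_t-V\eps_t$ by a constant, and $g_t-f_t$ has mean zero. So (\ref{eq:DJ}) and (\ref{eq:dots}) give
$$t\,\frac{d}{dt}J(f_t)=-\la\log g_t-\log f_t,\,g_t-f_t\ra-\la V\eps_t,\,g_t-f_t\ra .$$
The first term is at most $-\frac1\kappa\|g_t-f_t\|^2$, since $\log'\ge1/\kappa$ on $(0,\kappa]$. The second is at most $\frac1{2\kappa}\|g_t-f_t\|^2+\frac\kappa2\|V\eps_t\|^2$. \qed

\subsection{The error $\eps_t$}

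\begin{lemma}\label{lem:poisson}
There is a $C^1$ map $h\mapsto R_h$, from $C^2(M)$ to the bounded operators $C^1(M)\to C^2(M)$, such that $A_hR_h\phi=\phi-\la\xi(h),\phi\ra$.
\end{lemma}
\prf Consider $\tilde A_hu=A_hu+\la u,1\ra$ as an operator from $C^{2,1/2}(M)$ to $C^{0,1/2}(M)$. The divergence form of $A_h$ gives
\begin{equation}\label{eq:mean}
\la\xi(h),\tilde A_hu\ra=\la u,1\ra .
\end{equation}
If $\tilde A_hu=0$, it follows that $\la u,1\ra=0$ and $A_hu=0$. Then $\int|\nabla u|^2e^{-h}d\lambda=0$, so $u=0$. The difference $\tilde A_h-\frac12(\Delta-Id)$ is bounded into $C^1(M)$, hence compact into $C^{0,1/2}(M)$. By Schauder's theorem and the Fredholm alternative, $\tilde A_h$ is invertible.

Let $R_h$ be the restriction of $\tilde A_h^{-1}$ to $C^1(M)$. The required equation follows from (\ref{eq:mean}). The map $h\mapsto R_h$ is $C^1$ because $h\mapsto\tilde A_h$ is continuous and affine, and inversion is smooth. \qed

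\begin{lemma}\label{lem:error}
For $t\ge1$ and $\phi\in C^1(M)$,
$$\E(\eps_t\phi)^2\le\frac Ct\|\phi\|_{C^1}^2\qquad\mbox{and}\qquad\E\|V\eps_t\|^2\le\frac Ct .$$
\end{lemma}
\prf Put $u_t=R_{h_t}\phi$, so that
$$\frac d{dt}(t\,\eps_t\phi)=\phi(X_t)-\la g_t,\phi\ra=A_{h_t}u_t(X_t).$$
The map $h\mapsto R_h$ and its derivative are bounded on the compact set $\cK$. With (\ref{eq:dots}), this gives $\|u_t\|_{C^2}+t\|\dot u_t\|_{C^2}\le C\|\phi\|_{C^1}$. Integrating (\ref{eq:ito}), we get for $1\le T\le t$
\begin{equation}\label{eq:mart}
\big|\,t\,\eps_t\phi-T\eps_T\phi+N_t-N_T\big|\le C\|\phi\|_{C^1}\big(1+\log(t/T)\big),
\end{equation}
and $d[N]_t\le C\|\phi\|^2_{C^1}dt$. Taking $T=1$ and using $|\eps_1\phi|\le2\|\phi\|_\infty$ proves the first bound. For the second, apply the first to $V\eps_t(x)=\eps_tV_x$ and integrate in $x$. \qed

\subsection{Proof of Theorem \ref{th:main}}

Integrate Lemma \ref{lem:J} against $dt/t$. Since $|J(f_t)|\le C$, Lemma \ref{lem:error} yields
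$$\E\int_1^\infty\|g_t-f_t\|^2\,\frac{dt}t\le C+\kappa^2\int_1^\infty\E\|V\eps_t\|^2\,\frac{dt}t\le C .$$
For $\phi\in C^1(M)$ write
$$a(t)=\mu_t\phi-\Pi(\mu_t)\phi=\eps_t\phi+\la f_t-g_t,\phi\ra .$$
The last bound and Lemma \ref{lem:error} give (\ref{eq:quant}).

Next, $t\dot a(t)$ is bounded, because $t\frac d{dt}\mu_t\phi=\phi(X_t)-\mu_t\phi$ and $\dot g_t=-g_t(\dot h_t-\la g_t,\dot h_t\ra)$. So $s\mapsto a(e^s)$ is Lipschitz on $[0,\infty)$, and by (\ref{eq:quant}) it is almost surely square integrable. Such a function tends to zero. Letting $\phi$ run through a countable subset of $C^1(M)$ that is dense in $C^0(M)$, we find that almost surely $\mu_t-\Pi(\mu_t)\to0$ narrowly. As $\Pi$ is continuous, $L(\{\mu_t\})\subset\Fix(\Pi)$.

Finally, $t\mapsto\mu_t$ is continuous, so the sets $\overline{\{\mu_s:s\ge t\}}$ are nonempty, compact and connected. The same then holds for their decreasing intersection $L(\{\mu_t\})$. \qed

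\section{Selection of sinks}\label{sec:sinks}

From now on $\mu^*=f^*\lambda$ is a fixed point, $h^*=V\mu^*$, and constants may depend on $\mu^*$. Pointwise convergence in the compact set $\cK$ implies convergence in $C^2(M)$. Hence, along any path,
\begin{equation}\label{eq:conv}
\mu_t\to\mu^*\quad\Longrightarrow\quad
\|h_t-h^*\|_{C^2}+\|f_t-f^*\|_\infty+\|V\eps_t\|_\infty\to0 .
\end{equation}
Also, $\eps_t\to0$ narrowly almost surely. Indeed $s\mapsto\eps_{e^s}\phi$ is Lipschitz and, by Lemma \ref{lem:error}, almost surely square integrable.

\paragraph{Proof of Theorem \ref{th:sink}:}
Let $\cD$ be the closed convex hull of $\xi(\cK)$ in $C^0(M)$. It is compact and contains $f^*$ and all $f_t$. At a sink, $D^2J(f^*)(v,v)\ge c\|v\|^2$. By (\ref{eq:DJ}), $J$ is therefore strictly convex on $U=\{f\in\cD:\|f-f^*\|_\infty\le\rho\}$ for some $\rho>0$. So $f^*$ is its only critical point in $U$, and its strict minimum there. By compactness there is $\eta>0$ such that $J(f)\ge J(f^*)+2\eta$ whenever $f\in\cD$ and $\|f-f^*\|_\infty=\rho$.

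Suppose that, for some $T\geq 1$,
\begin{equation}\label{eq:trap}
\|f_T-f^*\|_\infty<\rho,\qquad J(f_T)<J(f^*)+\eta,\qquad
\int_T^\infty\|V\eps_t\|^2\frac{dt}t<\frac{2\eta}\kappa .
\end{equation}
By Lemma \ref{lem:J}, $f_t$ then stays in $U$ for $t\ge T$. Since $\eps_t\to0$, Theorem \ref{th:main} shows that $\mu_t\to\mu^*$ almost surely on this event.

It remains to see that (\ref{eq:trap}) has positive probability. Inequality (\ref{eq:mart}) with $\phi=V_x$ gives $\E[\|V\eps_t\|^2\,|\,\cF_T]\le2(T/t)^2\|V\eps_T\|^2+C_0/t$ for a constant $C_0$. The integral in (\ref{eq:trap}) thus has conditional mean at most $\|V\eps_T\|^2+C_0/T$. So it suffices that, with positive probability, this quantity is less than $2\eta/\kappa$ and the first two conditions in (\ref{eq:trap}) hold.

These three requirements define an open set of continuous paths on $[0,T]$ starting at $x_0$. For large $T$ this set is nonempty: apply (\ref{eq:conv}) to a typical path of the ergodic diffusion with generator $A_{h^*}$, whose invariant law is $\mu^*$. The drift in (\ref{eq:sde}) is bounded, so by Girsanov's theorem the law of $X$ on $[0,T]$ is equivalent to that of Brownian motion on $M$. The latter charges every nonempty open set of paths starting at $x_0$ (Ikeda and Watanabe, 1989, Sections IV.4 and VI.8). \qed

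\section{Avoidance of saddles}\label{sec:saddles}

This section proves Theorem \ref{th:saddle}. We let two copies of the process separate at a large time $T$. If both converge to a saddle, their noises in an unstable direction must nearly agree, and conditional independence forbids this.

The proof in (BR) follows Pemantle (1990) and Tarr\`es, and uses the stable manifold theorem. The weighted noise integral below is in the spirit of Brandi\`ere and Duflo (1996); see also Raimond and Tarr\`es (2023). Comparing two runs near a saddle is an idea used in optimization by Jin et al.\ (2017). For another pathwise approach in that setting, see Qiu et al.\ (2026).

Choose $w\in L^2_0\setminus\{0\}$ and $\beta>0$ with $Sw=-\beta w$. The function $\phi=Vw\in C^2(M)$ is not constant, since otherwise $Sw=w$. Let $u_t$ and $N_t$ be associated with $\phi$ as in Lemma \ref{lem:error}, and set
$$Y_T=T^{\beta+1/2}\int_T^\infty t^{-\beta-1}\,dN_t .$$
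For $\delta\in(0,1)$ and $T\ge1$ put
$$G=\{\mu_t\to\mu^*\},\qquad G_T=G\cap\Big\{\sup_{t\ge T}\|h_t-h^*\|_\infty\le\delta\Big\}.$$
By (\ref{eq:conv}), $G_T$ increases to $G$. On an enlarged space, let $(X',B')$ be a conditionally independent copy of $(X,B)$ given $\cF_T$. The two agree up to time $T$. Primes refer to the copy, and $H_T=G_T\cap G_T'$. Constants below depend on neither $\delta$ nor $T$.

\subsection{Comparison of two copies}

\begin{lemma}\label{lem:copies}
If $\delta$ is small enough, then $\E[(Y_T-Y_T')^2\,1_{H_T}]\le C(\delta^2+1/T)$.
\end{lemma}
\prf Put $z_t=f_t-f_t'$ and $e_t=V\eps_t-V\eps_t'$, so that $h_t-h_t'=Vz_t+e_t$. Write $\|y\|_T^2=\int_T^\infty\|y_t\|^2\,dt/t$. Lemma \ref{lem:error} gives $\E\|e\|_T^2\le C/T$.

We argue pathwise on $H_T$, where $z_T=0$ and $z_t\to0$. Since $D\xi(h)v=-\xi(h)(v-\la\xi(h),v\ra)$, we have $\|D\xi(h)v+\Gamma v\|\le C\delta\|v\|$ when $\|h-h^*\|_\infty\le\delta$. So (\ref{eq:dots}) gives, for $t\ge T$,
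\begin{equation}\label{eq:lin}
t\dot z_t=-Sz_t-\Gamma e_t+r_t,\qquad\|r_t\|\le C\delta(\|z_t\|+\|e_t\|).
\end{equation}
As $S$ is self-adjoint and invertible, for small $\delta$
$$\frac t2\,\frac d{dt}\la Sz_t,z_t\ra_*=\la Sz_t,\,-Sz_t-\Gamma e_t+r_t\ra_*\le-c\|z_t\|^2+C\|e_t\|^2 .$$
The left side has integral zero against $dt/t$ on $[T,\infty)$. Hence $\|z\|_T\le C\|e\|_T$, and so $\|r\|_T\le C\delta\|e\|_T$.

Now pair (\ref{eq:lin}) with $w$. Since $\la\Gamma e_t,w\ra_*=\la e_t,w\ra=(\eps_t-\eps_t')\phi$,
$$\frac d{dt}\Big(t^{-\beta}\la z_t,w\ra_*\Big)=t^{-\beta-1}\Big(\la r_t,w\ra_*-(\eps_t-\eps_t')\phi\Big).$$
Again the left side has integral zero on $[T,\infty)$. By the Cauchy--Schwarz inequality,
$$\Big|\,T^{\beta+1/2}\int_T^\infty t^{-\beta-1}(\eps_t-\eps_t')\phi\,dt\,\Big|\le C\sqrt T\,\|r\|_T\le C\delta\sqrt T\,\|e\|_T .$$
By (\ref{eq:mart}), $t(\eps_t-\eps'_t)\phi$ differs from $N_t'-N_t$ by at most $C(1+\log(t/T))$. An integration by parts then shows that the expression between the bars is within $C/\sqrt T$ of $(Y_T'-Y_T)/(1+\beta)$. Square and take expectations. \qed

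\subsection{Proof of Theorem \ref{th:saddle}}

The stochastic integral $Y_T$ has total quadratic variation
$$Q_T=T^{2\beta+1}\int_T^\infty t^{-2\beta-2}\,d[N]_t\le C .$$
So $\E Y_T^4\le C$ by the Burkholder--Davis--Gundy inequality. By conditional independence, $\E[(Y_T-Y_T')^2\,|\,\cF_T]=2\,\E[Q_T\,|\,\cF_T]$.

Let $p_T=\P[G\,|\,\cF_T]$. By martingale convergence, $1_G-p_T$ and $1_{G_T}-p_T$ tend to $0$ in $L^2$ as $T\to\infty$. By symmetry so does $1_{G_T'}-p_T$, and therefore so does $1_{H_T}-p_T$. The fourth moment bound now gives
\begin{equation}\label{eq:lower}
\E[(Y_T-Y_T')^21_{H_T}]=2\,\E[Q_T\,p_T]+o(1)=2\,\E[Q_T1_G]+o(1).
\end{equation}

On $G$ we have $u_t\to u^*=R_{h^*}\phi$ in $C^2(M)$, by (\ref{eq:conv}). Hence $[N]_t/t\to\sigma^2=\int|\nabla u^*|^2d\mu^*$. Here $\sigma^2>0$, because $A_{h^*}u^*=\phi-\mu^*\phi$ is not identically zero. Thus, on $G$,
$$Q_T\ge2^{-2\beta-2}\,\frac{[N]_{2T}-[N]_T}{T}\longrightarrow2^{-2\beta-2}\sigma^2 .$$
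Fatou's lemma, (\ref{eq:lower}) and Lemma \ref{lem:copies} yield $\sigma^2\,\P[G]\le C\delta^2$. Letting $\delta\to0$ gives $\P[G]=0$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aubin, T. (1998). {\em Some Nonlinear Problems in Riemannian Geometry.} Springer.
\item Bena\"{\i}m, M. (1999). Dynamics of stochastic approximation algorithms. {\em S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, 1--68.
\item Bena\"{\i}m, M., Ledoux, M. and Raimond, O. (2002). Self-interacting diffusions. {\em Probab. Theory Related Fields} 122, 1--41.
\item Bena\"{\i}m, M. and Raimond, O. (2005). Self-interacting diffusions III: Symmetric interactions. {\em Ann. Probab.} 33, 1716--1759. We follow the version arXiv:math/0309356.
\item Bertsekas, D. and Tsitsiklis, J. (2000). Gradient convergence in gradient methods with errors. {\em SIAM J. Optim.} 10, 627--642.
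\item Brandi\`ere, O. and Duflo, M. (1996). Les algorithmes stochastiques contournent-ils les pi\`eges? {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 32, 395--427.
\item Chen, F., Ren, Z. and Wang, S. (2022). Entropic fictitious play for mean field optimization problem. arXiv:2202.05841.
\item Holbach, S. and Raimond, O. (2023). Convergence to the uniform distribution of moderately self-interacting diffusions on compact Riemannian manifolds. arXiv:2307.01538.
\item Ikeda, N. and Watanabe, S. (1989). {\em Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland.
\item Jin, C., Ge, R., Netrapalli, P., Kakade, S. and Jordan, M. (2017). How to escape saddle points efficiently. {\em Proc. 34th International Conference on Machine Learning.}
\item Kleptsyn, V. and Kurtzmann, A. (2012). Ergodicity of self-attracting motion. {\em Electron. J. Probab.} 17. arXiv:1005.5632.
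\item Kurtzmann, A. (2010). The ODE method for some self-interacting diffusions on $\RR^d$. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 46. arXiv:0705.4245.
\item M\'etivier, M. and Priouret, P. (1987). Th\'eor\`emes de convergence presque s\^ure pour une classe d'algorithmes stochastiques \`a pas d\'ecroissant. {\em Probab. Theory Related Fields} 74, 403--428.
\item Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. {\em Ann. Probab.} 18, 698--712.
\item Qiu, J., Ma, B., Milzarek, A. and Zhang, J. (2026). Stochastic saddle avoidance beyond unit excitation and smoothness: a pathwise Lyapunov--Perron framework. arXiv:2608.03001.
\item Raimond, O. and Tarr\`es, P. (2023). Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.
\item Tromba, A. (1977). The Morse--Sard--Brown theorem for functionals and the problem of Plateau. {\em Amer. J. Math.} 99, 1251--1256.
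\end{list}

\end{document}
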